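\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\sr}{\operatorname{sr}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GE}{\operatorname{GE}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\RDU}{\operatorname{RDU}}
\newcommand{\Pp}{\mathcal{P}}

\title{Optimal bounds for the reverse decomposition of unipotents in general linear groups}
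\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\sigma\in\GL_n(R)$, $n\geq 3$, $i\neq j$ and $k\neq l$. We ask how many $\E_n(R)$-conjugates of $\sigma$ and $\sigma^{-1}$ are needed to express $t_{kl}(\sigma_{ij})$. Answering a question of Preusser, we show that the optimal bound is $8$ for commutative rings and for rings of stable rank $1$, and $4$ for von Neumann regular rings. The optimal bound is also $4$ for quasi-Euclidean rings, and it is $8$ for exchange rings and, if $n\geq 4$, for rings of stable rank less than $n$. For Banach algebras we lower the known bound from $160$ to $8$ (to $16$ if $n=3$). Every almost commutative ring is shown to have a bound that depends neither on $\sigma$ nor on $n$.
\end{abstract}

\section{Introduction}
The Sandwich Classification Theorem describes the subgroups of $\GL_n(R)$ that are normalised by the elementary subgroup $\E_n(R)$. It is due to H.\ Bass \cite{bass} in the stable range, to J.\ Wilson \cite{wilson} and I.\ Golubchik \cite{golubchik} for commutative rings, and to L.\ Vaserstein \cite{vaserstein} for almost commutative rings. The main step is to show that such a subgroup contains, together with a matrix $\sigma$, the transvections $t_{kl}(\sigma_{ij})$ where $i\neq j$ and $k\neq l$. The quantitative form of this step asks for a short expression of $t_{kl}(\sigma_{ij})$ as a product of $\E_n(R)$-conjugates of $\sigma$ and $\sigma^{-1}$. Following N.\ Vavilov \cite{vavilov}, it is called {\it reverse decomposition of unipotents} (RDU).

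R.\ Preusser \cite{pre-comm} proved that $8$ factors suffice if $R$ is commutative and $n\geq 3$. He found bounds for several classes of noncommutative rings in \cite{pre-rdu} and for exchange rings in \cite{pre-exch}. In \cite[Section 11]{pre-rdu} he asked for the optimal bounds, in particular for commutative rings, von Neumann regular rings and rings of stable rank $1$, and showed that these three numbers lie between $2$ and $8$. Later he proved that the optimal bound for fields is $4$ \cite{pre-fields}, which narrows the range to $4,\dots,8$.

Here we determine the three numbers and improve the bounds for the other classes. The table lists the results, which hold for every $n\geq 3$ unless a restriction is given. A star means that the bound is optimal for the class, for each admissible $n$. In the last two lines $R$ is generated by $d$ elements as a module over its center $C$.

\begin{center}
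\small
\begin{tabular}{lll}
\hline
Class of rings & Earlier bound & This paper\\
\hline
commutative & $8$ \cite{pre-comm} & $8^*$\\
stable rank $1$ & $8$ \cite{pre-rdu} & $8^*$\\
von Neumann regular & $8$ \cite{pre-rdu} & $4^*$\\
exchange & $16n-8$ \cite{pre-exch} & $8^*$\\
Banach algebras & $160$ \cite{pre-rdu} & $8$ ($16$ if $n=3$)\\
stable rank $<n$, where $n\geq 4$ & $16$ \cite{pre-rdu} & $8^*$\\
$m$-term Euclidean, $2\leq m\leq n-2$ & $8$ \cite{pre-rdu} & $4^*$\\
$(n-1)$-term Euclidean & $8(n-1)$ \cite{pre-rdu} & $4^*$\\
strong $n$-term Euclidean & $80(n-1)$ \cite{pre-rdu} & $8$ ($16$ if $n=3$)\\
almost commutative, $n\geq d+3$ & $8|\Max(C)|$ \cite{pre-rdu} & $8^*$\\
almost commutative & $8|\Max(C)|$ \cite{pre-rdu} & $16(d^2+1)$\\
\hline
\end{tabular}
\end{center}

Note that the set $\Max(C)$ of maximal ideals of $C$ is infinite in general.

The lower bound $8$ comes from a generic matrix that is infinitesimally close to the identity. For this matrix, an expression with $m$ factors yields an identity $\sum_{s=1}^m g_s\otimes g_s^{-1}=A\otimes B$ over $\F_2$ in which $A$ and $B$ have rank one. We show that such an identity forces $m\geq 8$.

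The upper bounds rest on two commutator formulae. The first one has four factors and applies to matrices with a zero entry or, more generally, with an entry that has a nonzero left annihilator. Double commutators of this kind were used over principal ideal domains by J.\ K\k{e}dra, A.\ Libman and B.\ Martin \cite[Section 6]{klm} and over fields in \cite{pre-fields}. The second formula has eight factors and develops the idea of \cite{pre-comm} and \cite[Proposition 9(i)]{pre-rdu}. There one starts from a single linear relation between the entries of the first row of $\sigma$ and builds from it an element of $\E_n(R)$ that fixes this row. Our point is that the matrices fixing the row form a group. Several relations can therefore be combined before any commutator with $\sigma$ is taken, and this costs no additional factors.

Sections 2 and 3 contain notation and elementary facts, and Section 4 contains the two formulae. The lower bound is proved in Section 5. Sections 6--11 treat the noncommutative classes one at a time. In Section 12 we collect the optimal bounds and state what remains open.

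\section{Notation}
For elements $g,h$ of a group we write $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. Rings are associative and have an identity $1\neq 0$. The letter $R$ always stands for a ring and $n$ for an integer $\geq 3$.

The right $R$-module of columns of length $n$ is $R^n$. Its standard basis is $e_1,\dots,e_n$, and $e_1^t,\dots,e_n^t$ are the corresponding rows. In the matrix ring $\Mat_n(R)$ we write $e$ for the identity and $e^{ij}=e_ie_j^t$ for the matrix units. A matrix $\sigma$ has entries $\sigma_{ij}$, rows $\sigma_{i*}$ and columns $\sigma_{*j}$. Those of $\sigma^{-1}$ are $\sigma'_{ij}$, $\sigma'_{i*}$ and $\sigma'_{*j}$.

\section{The general linear group and its elementary subgroup}
The group of units of $\Mat_n(R)$ is $\GL_n(R)$. The {\it elementary transvections} $t_{ij}(x)=e+xe^{ij}$, where $i\neq j$ and $x\in R$, generate the subgroup $\E_n(R)$. It contains $e+ue_j^t$ for every column $u$ with $u_j=0$, and $e+e_jv$ for every row $v$ with $v_j=0$. It also contains the signed transpositions $p_{ij}=t_{ij}(1)t_{ji}(-1)t_{ij}(1)$. Conjugation by a suitable product of these moves a given nondiagonal entry of a matrix to any prescribed nondiagonal position. In particular, for fixed $x$ all the $t_{kl}(x)$ are conjugate in $\E_n(R)$; see \cite[Lemma 5]{pre-rdu}.

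\begin{definition}
For $\sigma\in\GL_n(R)$ let $\Pp_m(\sigma)$ be the set of all products of $m$ $\E_n(R)$-conjugates of $\sigma$ and $\sigma^{-1}$. Let $X_m(\sigma)$ be the set of all $x\in R$ such that $t_{kl}(x)\in\Pp_m(\sigma)$ for some, and hence for all, $k\neq l$.
\end{definition}

These sets do not change if $\sigma$ is replaced by $\sigma^{-1}$ or by an $\E_n(R)$-conjugate. We have $X_m(\sigma)+X_{m'}(\sigma)\subseteq X_{m+m'}(\sigma)$. If $\kappa\in\Pp_m(\sigma)$ and $\xi\in\E_n(R)$, then $[\kappa,\xi]$ and $[\xi,\kappa]$ lie in $\Pp_{2m}(\sigma)$. We use these facts without comment.

\begin{definition}\label{defrdu}
We say that $\GL_n(R)$ {\it satisfies $\RDU(m)$} if for all $\sigma\in\GL_n(R)$, $i\neq j$, $k\neq l$ and $a,b,c\in R$
\begin{enumerate}[(i)]
\itemsep0pt
\item $t_{kl}(a\sigma_{ij}b)\in\Pp_m(\sigma)$ and
\item $t_{kl}(a(c\sigma_{ii}-\sigma_{jj}c)b)\in\Pp_{3m}(\sigma)$.
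\end{enumerate}
\end{definition}

The next reduction is taken from \cite{pre-rdu}.

\begin{lemma}\label{lemred}
Each of the following conditions implies that $\GL_n(R)$ satisfies $\RDU(m)$.
\begin{enumerate}[(a)]
\itemsep0pt
\item $a\sigma_{12}b\in X_m(\sigma)$ for all $\sigma\in\GL_n(R)$ and $a,b\in R$.
\item $a\sigma'_{12}b\in X_m(\sigma)$ for all $\sigma\in\GL_n(R)$ and $a,b\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to $\sigma^{-1}$ shows that (a) and (b) are equivalent. Conjugation by products of the $p_{ij}$ turns (a) into part (i) of Definition \ref{defrdu}. Part (ii) follows by applying (i) to the three terms on the right of
\[c\sigma_{ii}-\sigma_{jj}c=(\sigma^{t_{ji}(-c)})_{ji}-\sigma_{ji}+c\sigma_{ij}c.\qedhere\]
\end{proof}

\begin{definition}
For $\sigma\in\GL_n(R)$ set
\begin{align*}
I(\sigma)&:=\sigma_{12}R+\dots+\sigma_{1n}R=\{\sigma_{1*}r\mid r\in R^n,\ r_1=0\},\\
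K(\sigma)&:=\{u\in R^n\mid \sigma_{1*}u=0\}.
\end{align*}
Let $\E^1_n(R)$ be the group of all $\rho\in\E_n(R)$ with first row $e_1^t$.
\end{definition}

The column $\sigma'_{*2}$ lies in $K(\sigma)$ and has first coordinate $\sigma'_{12}$. If $\rho\in\E^1_n(R)$, then left multiplication by $\rho^{\pm1}$ does not change the first coordinate of a column. Hence
\begin{equation}\label{eqconj}
(\sigma^\rho)_{1*}=\sigma_{1*}\rho,\qquad I(\sigma^\rho)=I(\sigma\rho)=I(\sigma),\qquad K(\sigma^\rho)=\rho^{-1}K(\sigma).
\end{equation}

For $r\in R^n$ with $r_1=0$ we put $T(r):=e+re_1^t\in\E^1_n(R)$. Then $T(r)T(r')=T(r+r')$.

\begin{lemma}\label{lemT}
Let $r\in R^n$ with $r_1=0$. Suppose that $\beta\in\GL_n(R)$ has first row $\mu e_1^t$ where $\mu$ is a unit. Then $\beta T(r)\beta^{-1}=T(\beta r\mu^{-1})$. In particular, if $k\neq 1$ and $v$ is a row with $v_k=0$, then
\[[e+e_kv,T(r)]=t_{k1}(vr).\]
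\end{lemma}
\begin{proof}
The first claim holds because $(\beta r)_1=0$ and $e_1^t\beta^{-1}=\mu^{-1}e_1^t$. For $\beta=e+e_kv$ it gives $[\beta,T(r)]=T(\beta r-r)=T(e_kvr)$.
\end{proof}

\section{The key results}
In this section $R$ is arbitrary and $\sigma\in\GL_n(R)$.

\subsection{Four conjugates}

\begin{proposition}\label{propfour}
Let $y\in R$ with $y\sigma_{1n}=0$. Then $ayxy\in X_4(\sigma)$ for all $a\in R$ and $x\in I(\sigma)$.
\end{proposition}
\begin{proof}
Write $x=\sigma_{1*}r$ with $r_1=0$. The last entry of the row $ay\sigma_{1*}$ is zero, so $\gamma:=e+e_nay\sigma_{1*}$ lies in $\E_n(R)$. We have $[\gamma,\sigma]=\gamma\beta$ where
\[\beta:=\sigma\gamma^{-1}\sigma^{-1}=e-\sigma_{*n}aye_1^t.\]
Since $r_1=0$ and $y\sigma_{1n}=0$, the product of $\sigma_{*n}aye_1^t$ and $rye_1^t$ vanishes in either order. Thus $\beta$ commutes with $T(ry)$, and Lemma \ref{lemT} yields
\[[[\gamma,\sigma],T(ry)]=[\gamma,T(ry)]=t_{n1}(ayxy).\]
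The left side lies in $\Pp_4(\sigma)$.
\end{proof}

\subsection{Eight conjugates}

\begin{proposition}\label{propeight}
Let $\tau\in\E_n(R)$. Suppose that $\sigma_{1*}\tau=\lambda\sigma_{1*}$ for a unit $\lambda$, and that $(\tau\rho)_{12}=0$ for some $\rho\in\E^1_n(R)$. Then $ax\in X_8(\sigma)$ for all $a\in R$ and $x\in I(\tau)$.
\end{proposition}
\begin{proof}
By \eqref{eqconj} we may replace $\sigma$ and $\tau$ by $\sigma^\rho$ and $\tau^\rho$. So assume that $\tau_{12}=0$. Then the column $p:=\tau_{*2}a$ has first coordinate zero, and
\[\gamma:=\tau^{-1}T(p)\tau=e+e_2a\tau_{1*}\in\E_n(R).\]
The matrix $\beta:=\sigma\tau^{-1}\sigma^{-1}$ has first row $\lambda^{-1}e_1^t$. Set $\kappa:=[\sigma,\tau^{-1}]=\beta\tau\in\Pp_2(\sigma)$. By Lemma \ref{lemT},
\[\kappa\gamma\kappa^{-1}=\beta T(p)\beta^{-1}=T(\beta p\lambda),\]
and therefore $[\gamma,\kappa]=\gamma T(-\beta p\lambda)$. Write $x=\tau_{1*}r$ with $r_1=0$. As $T(r)$ commutes with $T(-\beta p\lambda)$, a second application of Lemma \ref{lemT} gives
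\[[[\gamma,\kappa],T(r)]=[\gamma,T(r)]=t_{21}(ax).\]
The left side lies in $\Pp_8(\sigma)$.
\end{proof}

Part (ii) of the next corollary is \cite[Proposition 9(i)]{pre-rdu}. Part (i) says that $n-2$ relations can be used at the cost of one.

\begin{corollary}\label{corsum}
Let $a\in R$.
\begin{enumerate}[(i)]
\itemsep0pt
\item If $u^{(3)},\dots,u^{(n)}\in K(\sigma)$ and $u^{(j)}_j=0$ for all $j$, then $a\sum_{j=3}^nu^{(j)}_1\in X_8(\sigma)$.
\item If $u\in K(\sigma)$ and $u_j=0$ for some $j\geq 2$, then $au_1\in X_8(\sigma)$.
\end{enumerate}
\end{corollary}
\begin{proof}
\begin{enumerate}[(i)]
\item Set
\[\tau:=(e+u^{(3)}e_3^t)(e+u^{(4)}e_4^t)\cdots(e+u^{(n)}e_n^t)\in\E_n(R).\]
Then $\sigma_{1*}\tau=\sigma_{1*}$. Right multiplication by $e+u^{(j)}e_j^t$ changes only the $j$-th entry of a row. Hence $\tau_{11}=1$, $\tau_{12}=0$ and
\[\tau_{1j}=u^{(j)}_1+\sum_{3\leq i<j}\tau_{1i}u^{(j)}_i\qquad(3\leq j\leq n).\]
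So every $u^{(j)}_1$ lies in $I(\tau)$, and Proposition \ref{propeight} applies.
\item For $j\geq 3$ this is a special case of (i). For $j=2$ conjugate $\sigma$ by $p_{23}\in\E_n^1(R)$ and use \eqref{eqconj}.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{corshort}
Suppose that there are $\rho\in\E^1_n(R)$ and $v\in K(\sigma^\rho)$ with $v_n=1$. Let $a,b\in R$. Then $a\sigma'_{12}b$ lies in $X_8(\sigma)$ if $n\geq 4$, and in $X_{16}(\sigma)$ if $n=3$.
\end{corollary}
\begin{proof}
After replacing $\rho$ by $\rho\, t_{n-1,n}(v_{n-1})$ and $v$ by $t_{n-1,n}(-v_{n-1})v$, we may assume that $v_{n-1}=0$. The column $u:=\rho^{-1}\sigma'_{*2}b$ lies in $K(\sigma^\rho)$ and $u_1=\sigma'_{12}b$. In the decomposition
\[u=vu_n+(u-vu_n)\]
both summands lie in $K(\sigma^\rho)$. The first one vanishes in position $n-1$ and the second one in position $n$. Apply Corollary \ref{corsum}(i) to $\sigma^\rho$ if $n\geq 4$. If $n=3$, apply Corollary \ref{corsum}(ii) to each summand.
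\end{proof}

\section{RDU over commutative rings}

\begin{lemma}\label{lemtensor}
Let $A,B\in\Mat_n(\F_2)$ have rank one and let $g_1,\dots,g_m\in\GL_n(\F_2)$, where $m$ is even. If
\begin{equation}\label{eqtensor}
\sum_{s=1}^m g_s\otimes g_s^{-1}=A\otimes B
\end{equation}
in $\Mat_n(\F_2)\otimes_{\F_2}\Mat_n(\F_2)$, then $m\geq 8$.
\end{lemma}
\begin{proof}
Suppose that $m\leq 6$. Two equal summands cancel, so we may assume that the $g_s$ are pairwise distinct. Since $A\otimes B\neq 0$, we have $m\in\{2,4,6\}$.

{\bf Step 1} Let $V$ be the span of $A,g_1,\dots,g_m$ and $W$ the span of $B,g_1^{-1},\dots,g_m^{-1}$. Consider the subspaces
\begin{align*}
&\{(\varphi(A),\varphi(g_1),\dots,\varphi(g_m))\mid\varphi\in V^*\},\\
&\{(\psi(B),\psi(g_1^{-1}),\dots,\psi(g_m^{-1}))\mid\psi\in W^*\}
\end{align*}
of $\F_2^{m+1}$. Their dimensions are $\dim V$ and $\dim W$. By \eqref{eqtensor} they are orthogonal for the standard bilinear form, whence
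\[\dim V+\dim W\leq m+1.\]
On the other hand, each of $V$ and $W$ contains $m+1$ distinct nonzero elements. So both dimensions are at least $2$ if $m=2$, and at least $3$ if $m\geq 4$. This excludes $m=2$ and $m=4$. Therefore $m=6$, and one of the two spaces has dimension $3$. Interchanging the tensor factors if necessary, we may assume that $\dim V=3$.

{\bf Step 2} Now $V=\{0,A,g_1,\dots,g_6\}$. Let $\{0,h_1,h_2,h_3\}$ be a complement of $\F_2A$ in $V$. Then $h_1+h_2+h_3=0$, and the $g_s$ are the six matrices $h_r$ and $h_r+A$. Set
\[D_r:=h_r^{-1}+(h_r+A)^{-1}=h_r^{-1}A(h_r+A)^{-1}\qquad(r=1,2,3).\]
If $\varphi\in V^*$ and $\varphi(A)=0$, then \eqref{eqtensor} gives $\sum_r\varphi(h_r)D_r=0$. Taking $(1,1,0)$ and $(1,0,1)$ for $(\varphi(h_1),\varphi(h_2),\varphi(h_3))$, we get $D_1=D_2=D_3$.

Let $u$ be the only nonzero vector in the image of $A$. The only nonzero vector in the image of $D_r$ is $h_r^{-1}u$. Hence $w:=h_r^{-1}u$ does not depend on $r$. It follows that
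\[0=(h_1+h_2+h_3)w=3u=u,\]
a contradiction.
\end{proof}

\begin{theorem}\label{thmlower}
Let $R$ be the quotient of the polynomial ring $\F_2[x_{pq}\mid 1\leq p,q\leq n]$ by the square of the ideal generated by the variables. Let $X=(x_{pq})$ and $\sigma=e+X\in\GL_n(R)$. If $i\neq j$ and $k\neq l$, then $t_{kl}(\sigma_{ij})$ is not a product of fewer than $8$ conjugates of $\sigma$ and $\sigma^{-1}$, even if conjugation by all of $\GL_n(R)$ is allowed.
\end{theorem}
\begin{proof}
We have $\sigma^{-1}=\sigma$. If $\xi\in\GL_n(R)$ has image $g$ in $\GL_n(\F_2)$, then $\xi\sigma\xi^{-1}=e+gXg^{-1}$, because a product of two variables is zero. For the same reason a product of $m$ conjugates of $\sigma$ has the form $e+\sum_{s=1}^m g_sXg_s^{-1}$ with $g_s\in\GL_n(\F_2)$. Suppose that it equals $t_{kl}(\sigma_{ij})=e+e^{ki}Xe^{jl}$. Comparing the coefficients of the variables we obtain
\[\sum_{s=1}^m g_sYg_s^{-1}=e^{ki}Ye^{jl}\qquad\text{for all }Y\in\Mat_n(\F_2).\]
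For $Y=e$ this reads $me=0$, so $m$ is even. The linear map that sends $P\otimes Q$ to the operator $Y\mapsto PYQ$ is bijective, as one sees on the matrix units. Hence \eqref{eqtensor} holds with $A=e^{ki}$ and $B=e^{jl}$, and $m\geq 8$ by Lemma \ref{lemtensor}.
\end{proof}

\section{RDU over von Neumann regular rings}
The ring $R$ is {\it von Neumann regular} if $x\in xRx$ for every $x\in R$.

\begin{theorem}\label{thmreg}
If $R$ is von Neumann regular, then $\GL_n(R)$ satisfies $\RDU(4)$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$, $a,b\in R$ and $x:=a\sigma_{12}b$. Choose $z$ with $xzx=x$ and set $y:=xza$. Then $y\sigma_{12}b=x$. Let $\rho:=t_{2n}(-bza\sigma_{1n})\in\E^1_n(R)$. We have
\[y(\sigma^\rho)_{1n}=y\sigma_{1n}-y\sigma_{12}bza\sigma_{1n}=y\sigma_{1n}-xza\sigma_{1n}=0.\]
Since $\sigma_{12}bz\in I(\sigma)=I(\sigma^\rho)$, Proposition \ref{propfour} shows that $X_4(\sigma)$ contains
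\[y(\sigma_{12}bz)y=xzxza=y.\]
Right multiplication by $t_{12}(\sigma_{12}b)$ takes the row $(y,0,\dots,0)$ to $(y,x,0,\dots,0)$, and $t_{21}(-za)$ takes the latter to $(0,x,0,\dots,0)$. Both matrices fix the column $e_n$. Therefore
\[t_{n1}(y)^{t_{12}(\sigma_{12}b)t_{21}(-za)}=t_{n2}(x).\]
Thus $x\in X_4(\sigma)$, and Lemma \ref{lemred} completes the proof.
\end{proof}

\section{RDU over exchange rings}
By \cite{nicholson}, $R$ is an {\it exchange ring} if and only if for every $x\in R$ there is an idempotent $f\in Rx$ with $1-f\in R(1-x)$. This condition is left-right symmetric.

\begin{theorem}\label{thmexch}
If $R$ is an exchange ring, then $\GL_n(R)$ satisfies $\RDU(8)$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$, $u:=\sigma'_{*2}\in K(\sigma)$ and $z:=u_1=\sigma'_{12}$.

{\bf Step 1} We have $\sum_j\sigma_{2j}u_j=1$. The exchange property for $x=\sigma_{23}u_3$ provides an idempotent $f$ and elements $c_1,\dots,c_n\in R$ with
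\[f=c_3u_3\qquad\text{and}\qquad 1-f=\sum_{j\neq 3}c_ju_j.\]
Define $\rho\in\E^1_n(R)$ by $\rho^{-1}=t_{23}(-u_2c_3)\prod_{j\neq 3}t_{3j}(-u_3c_j)$, and let $v:=\rho^{-1}u\in K(\sigma^\rho)$. Then
\[v_1=z,\qquad v_3=u_3-u_3(1-f)=u_3f,\qquad v_2=u_2-u_2c_3u_3f=u_2(1-f).\]

{\bf Step 2} Since $v_2f=0$ and $v_3(1-f)=0$, the matrix
\[\tau:=(e+vfe_2^t)(e+v(1-f)e_3^t)\]
lies in $\E_n(R)$. It fixes the first row of $\sigma^\rho$, and its own first row is
\[(1,\ zf,\ z(1-f)+zfv_2,\ 0,\dots,0).\]
Right multiplication by $t_{23}(1-v_2)t_{32}(-f)\in\E^1_n(R)$ turns this row into $(1,0,z,0,\dots,0)$. So $z\in I(\tau)$ by \eqref{eqconj}, and Proposition \ref{propeight} applies to $\sigma^\rho$ and $\tau$. It shows that $azb\in X_8(\sigma)$ for all $a,b\in R$. Now use Lemma \ref{lemred}.
\end{proof}

\section{RDU over Banach algebras}
Over a Banach algebra, every $u\in K(\sigma)$ gives an invertible matrix $e+\varepsilon ue_3^t$ that fixes $\sigma_{1*}$, provided the scalar $\varepsilon$ is small. This matrix need not lie in $\E_n(R)$, so it has to be corrected before Proposition \ref{propeight} can be used.

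For the moment let $R$ be any ring. Let $\GE_n(R)$ be the group generated by $\E_n(R)$ and the invertible diagonal matrices. It contains $\E_n(R)$ as a normal subgroup, and we call the image of a matrix in $\GE_n(R)/\E_n(R)$ its {\it class}. For a unit $\delta$ let $\langle\delta\rangle$ be the class of $e+(\delta-1)e^{jj}$. It is multiplicative in $\delta$, and it does not depend on $j$ because $\operatorname{diag}(\delta,\delta^{-1})\in\E_2(R)$. We need two well-known facts.
\begin{enumerate}[(F1)]
\item If a matrix agrees with $e$ outside the $j$-th row, or outside the $j$-th column, and its entry $\delta$ at position $(j,j)$ is a unit, then it lies in $\GE_n(R)$ and has class $\langle\delta\rangle$.
\item If $1+xy$ is a unit, then so is $1+yx$, and $\langle 1+xy\rangle=\langle 1+yx\rangle$.
\end{enumerate}
The first is immediate. The second follows from the identity
\[t_{21}(y)\operatorname{diag}(1,1+yx)\,t_{12}(-x)=t_{12}(-x)\operatorname{diag}(1+xy,1)\,t_{21}(y)\]
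in $\Mat_2(R)$.

\begin{lemma}\label{lemclass}
Let $\sigma\in\GL_n(R)$ and $\tau\in\GE_n(R)$ with $\sigma_{1*}\tau=\sigma_{1*}$ and $\tau_{12}=0$. Suppose that the class of $\tau$ is $\langle 1+pyq\rangle$, where $p,q\in R$, the element $1+pyq$ is a unit, and $y\in\{\sigma_{1j},\sigma'_{1j}\}$ for some $j\geq 2$. Then $a\tau_{13}b\in X_8(\sigma)$ for all $a,b\in R$.
\end{lemma}
\begin{proof}
If $y=\sigma_{1j}$, set $\zeta:=e+e_jqp\sigma_{1*}$. Then $\zeta_{jj}=1+qpy$, and
\[e_1^t\zeta=e_1^t,\qquad \sigma_{1*}\zeta=(1+yqp)\sigma_{1*}.\]
If $y=\sigma'_{1j}$, set $\zeta:=e+\sigma'_{*j}qpe_1^t$. Then $\zeta_{11}=1+yqp$, and
\[e_1^t\zeta=(1+yqp)e_1^t,\qquad \sigma_{1*}\zeta=\sigma_{1*}.\]
In both cases (F1) and (F2) show that $\zeta$ lies in $\GE_n(R)$ and has the same class as $\tau$. So $\hat\tau:=\zeta^{-1}\tau\in\E_n(R)$. Moreover $\sigma_{1*}\hat\tau=\lambda\sigma_{1*}$ and $\hat\tau_{1*}=\mu\tau_{1*}$ for certain units $\lambda$ and $\mu$. In particular $\hat\tau_{12}=0$. By Proposition \ref{propeight} we get $a\tau_{13}b=(a\mu^{-1})\hat\tau_{13}b\in X_8(\sigma)$.
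\end{proof}

\begin{theorem}\label{thmban}
Let $R$ be a real or complex Banach algebra with identity. Then $\GL_n(R)$ satisfies $\RDU(8)$ if $n\geq 4$, and $\RDU(16)$ if $n=3$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$ and $a,b\in R$. Below, $\varepsilon$ is a nonzero real number so small that the finitely many elements of the form $1+\varepsilon x$ which occur are units.

{\bf Case 1} Suppose that $n\geq 4$. The columns $u:=\sigma'_{*2}$ and $v:=e_4-\sigma'_{*1}\sigma_{14}$ lie in $K(\sigma)$. Set $\delta:=1+\varepsilon u_3$, $g:=\sigma'_{41}\sigma_{14}$ and
\[\tau:=(e+\varepsilon ue_3^t)(e+v(\delta^{-1}-1)e_4^t).\]
The first factor has class $\langle\delta\rangle$. The entry of the second factor at position $(4,4)$ is the unit
\[1+(1-g)(\delta^{-1}-1)=(1+\varepsilon gu_3)\delta^{-1}.\]
Hence $\tau$ lies in $\GE_n(R)$ and has class
\[\langle\delta(1+\varepsilon gu_3)\delta^{-1}\rangle=\langle 1+(\varepsilon\delta\sigma'_{41})\sigma_{14}(u_3\delta^{-1})\rangle.\]
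Furthermore $\sigma_{1*}\tau=\sigma_{1*}$, $\tau e_2=e_2$ and $\tau e_3=e_3+\varepsilon u$. Thus $\tau_{12}=0$ and $\tau_{13}=\varepsilon\sigma'_{12}$. Lemma \ref{lemclass} gives $a\sigma'_{12}b\in X_8(\sigma)$.

{\bf Case 2} Suppose that $n=3$. The column $u:=e_2-\sigma'_{*1}\sigma_{12}$ lies in $K(\sigma)$, and $e+\varepsilon ue_3^t$ has class $\langle 1-\varepsilon\sigma'_{31}\sigma_{12}\rangle$. Since $u_1=-\sigma'_{11}\sigma_{12}$, Lemma \ref{lemclass} yields
\[a\sigma_{11}\sigma'_{11}\sigma_{12}b\in X_8(\sigma).\]
The column $v:=(e_1-\sigma_{*1}\sigma'_{11})\sigma_{12}$ lies in $K(\sigma^{-1})$, and $e+\varepsilon ve_3^t$ has class $\langle 1-\varepsilon\sigma_{31}\sigma'_{11}\sigma_{12}\rangle$. Lemma \ref{lemclass}, applied to $\sigma^{-1}$, yields
\[av_1b=a(1-\sigma_{11}\sigma'_{11})\sigma_{12}b\in X_8(\sigma).\]
Adding the two elements we obtain $a\sigma_{12}b\in X_{16}(\sigma)$.

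In both cases the theorem follows from Lemma \ref{lemred}.
\end{proof}

\section{RDU in the stable range}
A row is {\it unimodular} if its entries generate $R$ as a right ideal. If the stable rank $\sr(R)$ is less than $n$, then every unimodular row $(w_1,\dots,w_n)$ can be shortened: there are $c_1,\dots,c_{n-1}\in R$ for which $(w_1+w_nc_1,\dots,w_{n-1}+w_nc_{n-1})$ is unimodular.

\begin{theorem}\label{thmsr}
If $n\geq 4$ and $\sr(R)<n$, then $\GL_n(R)$ satisfies $\RDU(8)$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$. Choose $c_1,\dots,c_{n-1}$ as above for the row $\sigma_{1*}$ and set $\rho:=\prod_{j<n}t_{nj}(c_j)\in\E^1_n(R)$. The first $n-1$ entries of $(\sigma^\rho)_{1*}$ form a unimodular row, so the last entry is a right linear combination of them. In other words, there is a $v\in K(\sigma^\rho)$ with $v_n=1$. Apply Corollary \ref{corshort} and Lemma \ref{lemred}.
\end{proof}

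\section{RDU over rings with Euclidean algorithm}
We use the terminology of \cite[Section 9]{pre-rdu}. The ring $R$ has an {\it $m$-term Euclidean algorithm} if every row of length $m$ acquires a zero entry after right multiplication by a suitable element of $\E_m(R)$. For $m=2$ these are the right quasi-Euclidean rings. The ring has a {\it strong $n$-term Euclidean algorithm} if every row $w$ of length $n$ satisfies $(w\tau)_n=0$ for some $\tau\in\E_n(R)$ with $\tau_{11}=1$.

\begin{theorem}\label{thmeucl}
If $R$ has an $m$-term Euclidean algorithm for some $2\leq m<n$, then $\GL_n(R)$ satisfies $\RDU(4)$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$. Apply the algorithm to the last $m$ entries of $\sigma_{1*}$, and move the resulting zero to the last position by a signed transposition. As $m<n$, this gives a $\rho\in\E^1_n(R)$ with $(\sigma^\rho)_{1n}=0$. Since $\sigma_{12}b\in I(\sigma)=I(\sigma^\rho)$, Proposition \ref{propfour} with $y=1$ shows that $a\sigma_{12}b\in X_4(\sigma)$ for all $a,b\in R$. Now use Lemma \ref{lemred}.
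\end{proof}

\begin{theorem}\label{thmstrong}
If $R$ has a strong $n$-term Euclidean algorithm, then $\GL_n(R)$ satisfies $\RDU(8)$ if $n\geq 4$, and $\RDU(16)$ if $n=3$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$ and choose $\tau\in\E_n(R)$ with $\tau_{11}=1$ and $(\sigma\tau)_{1n}=0$. The matrix $\xi:=\prod_{j\geq 2}t_{1j}(\tau_{1j})$ has the same first row as $\tau$, so $\rho:=\tau\xi^{-1}\in\E^1_n(R)$. The column $v:=\xi e_n=e_n+e_1\tau_{1n}$ satisfies $\sigma_{1*}\rho v=(\sigma\tau)_{1n}=0$. Hence $v\in K(\sigma^\rho)$ and $v_n=1$. Apply Corollary \ref{corshort} and Lemma \ref{lemred}.
\end{proof}

\section{RDU over almost commutative rings}
In this section $R$ is generated by $d$ elements $b_1,\dots,b_d$ as a module over its center $C$. We use Nakayama's lemma in the following form: if $M$ is a finitely generated module over a commutative ring and $\mathfrak{n}M=M$ for an ideal $\mathfrak{n}$, then some element of $1+\mathfrak{n}$ annihilates $M$.

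For large $n$ we split a relation into relations with few nonzero coordinates, as is done in Suslin's proof of the normality of $\E_n(R)$ over commutative rings.

\begin{theorem}\label{thmac1}
If $n\geq d+3$, then $\GL_n(R)$ satisfies $\RDU(8)$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$. Consider the right ideals
\[J_j:=\{w_1\mid w\in K(\sigma),\ w_j=0\}\quad(3\leq j\leq n),\qquad J:=J_3+\dots+J_n.\]
By Corollary \ref{corsum}(i) and Lemma \ref{lemred} it suffices to prove that $\sigma'_{12}\in J$. We show that the ideal $\{s\in C\mid s\sigma'_{12}\in J\}$ is not contained in any maximal ideal $\m$ of $C$.

The $C/\m$-vector space $R/\m R$ has dimension at most $d$ and is the sum of the images of $\sigma_{11}R,\dots,\sigma_{1n}R$. So there is a set $S$ of at most $d$ indices with $\sum_{j\in S}\sigma_{1j}R+\m R=R$. By Nakayama's lemma there are an $s\in 1+\m$ and a column $z$, vanishing outside $S$, such that $\sigma_{1*}z=s$. Let $u:=\sigma'_{*2}$. Since $\sigma_{1*}u=0$, we have
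\[su=\sum_{h=1}^n(e_hs-z\sigma_{1h})u_h.\]
Each summand lies in $K(\sigma)$, because $s$ is central, and has at most $d+1$ nonzero coordinates. If its first coordinate is nonzero, then at most $d$ of its coordinates in positions $3,\dots,n$ are nonzero, and so one of these $n-2\geq d+1$ coordinates vanishes. Thus the first coordinate of every summand lies in $J$. It follows that $s\sigma'_{12}\in J$.
\end{proof}

For arbitrary $n$ we use a central partition of unity, as in \cite[Section 10]{pre-rdu}. The new point is a bound for its length. It is obtained by descent to a ring of small Krull dimension, followed by the classical dimension argument of Kronecker and Forster.

\begin{lemma}\label{lempart}
Let $\alpha,\alpha'\in R$, $y:=1-\alpha\alpha'$ and $N:=2d^2+2$. Then there are $c_1,\dots,c_N\in R$ and $s_p\in C\cap(\alpha+yc_p)R$ $(1\leq p\leq N)$ such that $s_1+\dots+s_N=1$.
\end{lemma}
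\begin{proof}
{\bf Step 1} Choose $A,A'\in\Mat_d(C)$ with $\alpha b_j=\sum_ib_iA_{ij}$ and $\alpha'b_j=\sum_ib_iA'_{ij}$. Let $C_0$ be the subring of $C$ generated by the $2d^2$ entries of $A$ and $A'$. It is Noetherian of Krull dimension at most $2d^2+1$. Let $R_0\subseteq R$ be the $C_0$-algebra generated by $\alpha$ and $\alpha'$.

The surjection $C^d\to R$, $e_j\mapsto b_j$, intertwines $A$ and $A'$ with left multiplication by $\alpha$ and $\alpha'$. So every polynomial relation over $C_0$ between $A$ and $A'$ also holds between $\alpha$ and $\alpha'$. Hence $R_0$ is a quotient of a subalgebra of $\Mat_d(C_0)$, and it is finitely generated as a $C_0$-module. For $c\in R_0$ consider the ideal
\[\mathfrak{a}(c):=C_0\cap(\alpha+yc)R_0\]
of $C_0$.

{\bf Step 2} Let $\m_1,\dots,\m_r$ be maximal ideals of $C_0$ and $\mathfrak{n}$ their intersection. The ring $R_0/\mathfrak{n}R_0$ is Artinian and therefore has stable rank $1$ \cite[\S 6]{bass}. Since $\alpha\alpha'+y=1$, there is a $c\in R_0$ with $(\alpha+yc)R_0+\mathfrak{n}R_0=R_0$. By Nakayama's lemma $\mathfrak{a}(c)$ meets $1+\mathfrak{n}$. Thus $\mathfrak{a}(c)$ is contained in none of $\m_1,\dots,\m_r$.

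{\bf Step 3} Let $\mathfrak{b}$ be a proper ideal of $C_0$. Choose a maximal ideal above each of the finitely many primes minimal over $\mathfrak{b}$. Step 2 gives a $c$ such that $\mathfrak{a}(c)$ lies in none of these primes. Therefore
\[\dim C_0/(\mathfrak{b}+\mathfrak{a}(c))<\dim C_0/\mathfrak{b},\]
where the quotient by the unit ideal is given dimension $-1$. Starting from $\mathfrak{b}=0$ we reach $C_0$ in at most $N$ steps. So $\mathfrak{a}(c_1)+\dots+\mathfrak{a}(c_N)=C_0$ for suitable $c_1,\dots,c_N$.
\end{proof}

\begin{theorem}\label{thmac2}
For every $n\geq 3$ the group $\GL_n(R)$ satisfies $\RDU(16(d^2+1))$.
\end{theorem}
\begin{proof}
Let $\sigma\in\GL_n(R)$ and $a,b\in R$. Apply Lemma \ref{lempart} to $\alpha=\sigma_{11}$ and $\alpha'=\sigma'_{11}$, so that $y=\sum_{j\geq 2}\sigma_{1j}\sigma'_{j1}$. Fix $p$ and write $s_p=(\alpha+yc_p)z$. For $\rho:=\prod_{j\geq 2}t_{j1}(\sigma'_{j1}c_p)\in\E^1_n(R)$ the first row of $\sigma^\rho$ is $(\alpha+yc_p,\sigma_{12},\dots,\sigma_{1n})$. As $s_p$ is central,
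\[(z\sigma_{12}b,\,-s_pb,\,0,\dots,0)^t\in K(\sigma^\rho).\]
By Corollary \ref{corsum}(ii), $X_8(\sigma)$ contains $a(\alpha+yc_p)z\sigma_{12}b=as_p\sigma_{12}b$. Summing over $p$ we get $a\sigma_{12}b\in X_{8N}(\sigma)$, and $8N=16(d^2+1)$. Now use Lemma \ref{lemred}.
\end{proof}

\section{Optimal bounds and open problems}
\begin{definition}
The {\it optimal RDU bound in degree $n$} for a class of rings is the least $m$ with the following property: for every $R$ in the class, every $\sigma\in\GL_n(R)$ and all $i\neq j$, $k\neq l$, at most $m$ $\E_n(R)$-conjugates of $\sigma$ and $\sigma^{-1}$ are needed to express $t_{kl}(\sigma_{ij})$ as a product.
\end{definition}

\begin{theorem}\label{thmopt}
Let $n\geq 3$. The optimal RDU bound in degree $n$ is
\begin{enumerate}[(i)]
\itemsep0pt
\item $4$ for von Neumann regular rings, and for rings with $m$-term Euclidean algorithm where $2\leq m<n$;
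\item $8$ for commutative rings, for rings of stable rank $1$, and for exchange rings;
\item $8$ for rings of stable rank less than $n$, provided that $n\geq 4$;
\item $8$ for rings generated by $d$ elements as a module over their center, provided that $n\geq d+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bound $8$ for commutative rings and for rings of stable rank $1$ is proved in \cite[Sections 5 and 8]{pre-rdu}. The other upper bounds are Theorems \ref{thmreg}, \ref{thmexch}, \ref{thmsr}, \ref{thmeucl} and \ref{thmac1}.

The field $\Q$ belongs to the classes in (i). If $\sigma\in\GL_n(\Q)$ is the companion matrix of $x^n+2$, then $\sigma_{21}=1$, and $t_{12}(1)$ is not a product of fewer than $4$ conjugates of $\sigma$ and $\sigma^{-1}$ by \cite[Example 24]{pre-fields}.

The ring in Theorem \ref{thmlower} is commutative and local. So it is an exchange ring of stable rank $1$, and it belongs to all the classes in (ii)--(iv). This gives the lower bound $8$.
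\end{proof}

Three points are not settled here. First, for $n=3$ Corollary \ref{corshort} needs $16$ factors. For $\GL_3$ over rings of stable rank $2$ it therefore only recovers the bound of \cite{pre-rdu}.

\begin{question}
Does $\GL_3(R)$ satisfy $\RDU(8)$ if $\sr(R)=2$, or if $R$ is a Banach algebra?
\end{question}

Second, the bound in Theorem \ref{thmac2} depends on $d$.

\begin{question}
Is there one bound that works for all almost commutative rings and all $n\geq 3$?
\end{question}

Third, the proof of Theorem \ref{thmlower} uses the residue field $\F_2$, so it gives no information about algebras in characteristic zero.

\begin{question}
What is the optimal RDU bound for Banach algebras, and for commutative rings in which $2$ is invertible?
\end{question}

\end{document}
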